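\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The near-deterministic generation of entangled $2N$-photon states from $O(N)$ photon pairs by using linear optical elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\normalsize We give a linear optical scheme with feed-forward which converts $O(N)$ Bell pairs into the state of two maximally entangled spin-$N/2$ particles, each carried by a single beam. The output is heralded and exact, and the success probability tends to one. The scheme of Zou, Pahlke and Mathis prepares this state with an exponentially small probability. We also prove that the linear cost is optimal up to a constant factor: with at most $1.2N$ pairs the success probability of every scheme is exponentially small, and with $N$ pairs the probability of the earlier scheme cannot be exceeded. As an application, Fock states are obtained from a linear number of single photons.}
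\end{abstract}

Polarization singlets of two multi-photon beams are the optical counterpart of two large entangled spins. They violate Bell inequalities \cite{drummond} and allow parameter estimation with Heisenberg scaling \cite{durkin}. Parametric down-conversion produces them in a superposition of different photon numbers, from which one term is selected when the photons are detected \cite{lamas}. Zou, Pahlke and Mathis \cite{zpm} showed how a singlet of definite size can be heralded from Bell pairs with beam splitters and vacuum detection. Their success probability is $3/16$ for four photons and falls exponentially with the photon number. Probabilistic schemes for arbitrary multimode states are also known \cite{fmc,aralov}. Teleported gates make linear optics scalable for qubits \cite{klm}, but they act on modes with at most one photon.

The problem of collecting many photons in a few modes has been studied mainly for Fock and NOON states. Tree-like circuits with quantum memory improve the yield \cite{cerf}. A partial measurement of the relative phase lets two Fock states be combined into one mode, at the price of a fixed fraction of the photons \cite{cable}. Motes et al.\ \cite{motes} obtained Fock states at a polynomial cost by recycling, with an exponent of about $4.4$ for the strategy which they analyze, and they simulated more refined strategies. These methods detect photons one by one, which would destroy a singlet. Lower bounds on the resources have been derived for small heralded tasks \cite{stanisic,singh}. We know of no earlier scheme which prepares large singlets at a linear cost.

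In this paper we present such a scheme. The target state is
\begin{equation}
|\Psi_N\rangle=\frac{(a_{1H}^\dagger a_{2V}^\dagger-a_{1V}^\dagger a_{2H}^\dagger)^N}{\sqrt{N!(N+1)!}}|0\rangle
=\frac{1}{\sqrt{N+1}}\sum_{j=0}^N(-1)^j|N-j,j\rangle_1|j,N-j\rangle_2 ,
\label{target}
\end{equation}
where a ket lists the numbers of $H$ and $V$ photons in one beam. A phase shift of $\pi$ in the mode $1V$ removes the signs and gives the state considered in \cite{zpm}. The available resources are Bell pairs $|\Psi_1\rangle$, vacuum modes, lossless passive networks, ideal photon counters and feed-forward. All auxiliary photons are included in the cost. The multiports of \cite{zpm} multiply each of the $N$ pair creation operators by $1/N$, so that the success probability of that scheme is
\begin{equation}
p_N=\frac{N!(N+1)!}{2^NN^{2N}}\sim 2\pi N^2(2e^2)^{-N}.
\label{pN}
\end{equation}
The same vacuum projection joins two copies of $|\Psi_n\rangle$ with probability $16^{-n}\binom{2n}{n}^2(2n+1)/(n+1)^2\sim2/(\pi n^2)$. Its use in a tree therefore still costs $N^{\Theta(\log N)}$ pairs. We will prove two results.

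\medskip\noindent
(I) {\it For every $\lambda>0$ there is a constant $C$ such that, for all $N\ge2$, a scheme with at most $CN$ Bell pairs heralds exactly the state $|\Psi_N\rangle$ with probability at least $1-N^{-\lambda}$.}

\medskip\noindent
(II) {\it If any scheme with $N+s$ Bell pairs heralds, with probability $p$, an output of average fidelity $F$ with $|\Psi_N\rangle$, then}
\begin{equation}
pF\le 2^s\binom{2N+2s}{2s}\binom{4N+6s-1}{2s}\,p_N .
\label{converse}
\end{equation}
{\it In particular $pF\le p_N$ for $s=0$, and $pF=O(e^{-0.06N})$ for $s\le N/5$.}

\medskip
The central step for (I) is to merge two singlets while losing only a polylogarithmic number of photons. Photons are removed only in singlet pairs, and the record of these removals tells us how to interfere the beams. We first describe the merging with an idealized pair counter, then build this counter from linear optical elements, and finally count the resources.

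We consider four beams. For $v\in\mathbb C^4$ and $\sigma=H,V$ let $a_\sigma^\dagger(v)=\sum_iv_ia_{i\sigma}^\dagger$, and put
\begin{equation}
K^\dagger(v,u)=a_H^\dagger(v)a_V^\dagger(u)-a_V^\dagger(v)a_H^\dagger(u).
\end{equation}
A polarization-independent network turns any orthonormal basis of $\mathbb C^4$ into physical beams. We therefore speak of the beam $v$ and its photon number $n_v$ for any unit vector $v$. Let ${\cal V}_m$ be the space of $2m$-photon states which are invariant under a common $SU(2)$ rotation of all polarizations. We call $m$ the number of pairs. A two-dimensional subspace of $\mathbb C^4$ will be called a plane and identified with its orthogonal projector. A plane $P$ with orthonormal basis $x,y$ defines, up to a phase, the state
\begin{equation}
|P,m\rangle=\frac{K^\dagger(x,y)^m}{\sqrt{m!(m+1)!}}|0\rangle\in{\cal V}_m ,
\end{equation}
which is $|\Psi_m\rangle$ in the beams $x,y$. By $(GL_4,GL_2)$ duality \cite{gw}, ${\cal V}_m$ is the irreducible representation of $U(4)$ with highest weight $(m,m,0,0)$. Schur's lemma gives
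\begin{equation}
1_{{\cal V}_m}=\dim{\cal V}_m\int dP\,|P,m\rangle\langle P,m|,\qquad
\dim{\cal V}_m=\frac{(m+1)(m+2)^2(m+3)}{12},
\label{schur}
\end{equation}
where $dP$ is the invariant probability measure. Two beams with definite photon numbers carry one spin each, and these couple to zero only if they are equal, and then in only one way. Hence $|\Psi_m\rangle$ is the only state of ${\cal V}_m$ in which the beams 3 and 4 are empty.

Our first aim is the following merging statement. Throughout its proof $M$ is larger than an absolute constant, $k=\lceil\ln^2M\rceil$, and $M'$ is an integer with $k^2\le M-M'\le2k^2$.

\medskip\noindent
(III) {\it There is an absolute constant $\xi\ge1$ with the following property. For $1/M\le\delta\le1/2$, a circuit with at most $(\delta^{-1}\ln M)^\xi$ auxiliary Bell pairs accepts every input from ${\cal V}_M$ with probability at least $1-\delta$. Its accepted output is exactly $|\Psi_{M'}\rangle$.}

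\medskip\noindent
A quantity of size $e^{-\Omega(k)}$ will be called negligible. It remains negligible after multiplication by a fixed power of $M$. We will use the Chernoff bounds, in particular the fact that a binomial variable of mean $\mu$ reaches $z\ge6\mu$ with probability at most $2^{-z}$.

The idealized pair counter on the beam $v$ is defined as follows. Complete $v$ to an orthonormal basis $v,u_1,u_2,u_3$. The counter is the quantum jump process
\begin{equation}
\dot\rho={\cal L}\rho=\sum_{j=1}^3\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big),\qquad
L_j=\frac{K(v,u_j)}{\sqrt{m+1}}\ \ \mbox{on }{\cal V}_m .
\label{counter}
\end{equation}
Each jump maps ${\cal V}_m$ to ${\cal V}_{m-1}$, and the number of jumps is recorded. With $E_{\sigma\sigma'}=\sum_ia_{i\sigma}^\dagger a_{i\sigma'}$ and $a_\sigma=a_\sigma(v)$ we have
\[
\sum_jK^\dagger(v,u_j)K(v,u_j)=a_H^\dagger E_{VV}a_H+a_V^\dagger E_{HH}a_V-a_H^\dagger E_{VH}a_V-a_V^\dagger E_{HV}a_H .
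\]
On ${\cal V}_m$ the operator $E_{\sigma\sigma'}$ equals $m\delta_{\sigma\sigma'}$. Commuting it to the right gives $(m+1)n_v$, and therefore
\begin{equation}
\sum_jL_j^\dagger L_j=n_v .
\label{rate}
\end{equation}

Let the counter run for a time $t$ on the state $|P,m\rangle$, and put $\eta=1-e^{-t}$. A jump does not change the plane. Indeed, only the components of $v$ and $u_j$ in $P$ contribute, and $K(x,y)|P,m\rangle=\sqrt{m(m+1)}\,|P,m-1\rangle$. By (\ref{rate}), the evolution without jumps is $e^{-tn_v/2}$. It replaces $x,y$ by $Tx,Ty$, where $T=1-(1-\sqrt{1-\eta})vv^\dagger$. The state thus keeps its form, and its plane $P_t$ is the image of $P$ under $T$ for every record. The probability of no jump is
\[
\langle e^{-tn_v}\rangle=\|Tx\wedge Ty\|^{2m}=(1-\eta\|Pv\|^2)^m .
\]
This generating function shows that $n_v$ has the binomial law ${\rm Bin}(m,\|Pv\|^2)$. Each remaining pair therefore disappears at the rate $\|P_tv\|^2$, independently of the others, and
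\begin{equation}
\mbox{number of jumps}\sim{\rm Bin}(m,\eta\|Pv\|^2),\qquad
\|P_tv\|^2=\frac{(1-\eta)\|Pv\|^2}{1-\eta\|Pv\|^2}\le\|Pv\|^2 .
\label{binomial}
\end{equation}
Since $P_t$ and $P$ have equal rank and $(1-P_t)TP=0$, the plane moves in operator norm by
\begin{equation}
\|P_t-P\|=\|(1-P_t)P\|\le\|(1-T)P\|\le\eta\|Pv\| .
\label{drift}
\end{equation}

The merging procedure has three stages. In all of them the counter is switched off for good as soon as only $M'$ pairs remain. The formulas above apply up to that moment. We first analyze the procedure for an input $|P,M\rangle$ whose plane is unknown to the controller.

The first stage locates the plane. It measures closer and closer to a dark port, an idea familiar from nulling receivers and adaptive tomography \cite{dolinar,mahler}. At the start of a round the controller holds a plane $Q$ and a number $\theta$ such that the current plane satisfies $\|P-Q\|\le\theta$. Initially $\theta=1$ and $Q$ is arbitrary. Rounds are performed as long as $\theta^2\ge k\ln M/M$. Put
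\begin{equation}
D=\theta Q+(1-Q),\qquad \kappa=\frac{k}{M\theta^2}\le\frac1{\ln M}.
\end{equation}
Let $e_i$ be the standard basis, and let $w$ range over the sixteen vectors $e_i$, $(e_i+e_j)/\sqrt2$ and $(e_i+{\rm i}e_j)/\sqrt2$ with $i<j$. For each $w$ in turn, the counter runs on $v=Dw/\|Dw\|$ with $\eta=\kappa\|Dw\|^2$. Let $m_w$ and $P_w$ be the number of pairs and the plane at the start of this run, and let $r_w$ be the number of jumps.

As long as $\|P_w-Q\|\le2\theta$, we have $\|P_wD\|\le\theta+\|P_w(1-Q)\|\le3\theta$, so by (\ref{drift}) the run moves the plane by at most $3\kappa\theta$. By induction the plane moves by at most $48\kappa\theta\le\theta/4$ during the whole round. The count $r_w$ is binomial with mean $\kappa m_w\|P_wDw\|^2\le9k$. Set $c=1/320$. Except with negligible probability, $r_w$ lies within $ck/4$ of its mean. Moreover $m_w\ge M/2$, and
\[
\big|\,\|P_wDw\|^2-\|PDw\|^2\big|\le6\theta\cdot48\kappa\theta\le c\theta^2/2 .
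\]
Consequently, for all sixteen vectors,
\begin{equation}
\Big|\frac{r_w}{\kappa m_w}-w^\dagger DPDw\Big|\le c\theta^2 .
\label{data}
\end{equation}
The controller chooses, by a fixed rule, a plane $Q'$ with $\|Q'-Q\|\le\theta$ which satisfies (\ref{data}) in place of $P$. If there is none, it takes $Q'=Q$. When (\ref{data}) holds, $P$ itself is a candidate.

We claim that $\Delta=P-Q'$ then has norm at most $\theta/4$. If a Hermitian $4\times4$ matrix $Y$ has $|w^\dagger Yw|\le1$ for all sixteen $w$, its diagonal entries are at most $1$ and its other entries at most $2\sqrt2$ in modulus, so that $\|Y\|\le10$. Hence $\|D\Delta D\|\le20c\theta^2=\theta^2/16$. For $\theta>1/4$ this gives $\|\Delta\|\le1/16<\theta/4$. For $\theta\le1/4$ it gives
\[
\|Q\Delta(1-Q)\|\le\theta/16,\qquad\|(1-Q)\Delta(1-Q)\|\le\theta^2/16 .
\]
The remaining block follows from the identity $\Delta=P\Delta+\Delta Q'$, which implies
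\[
Q\Delta Q=-Q\big[(P-Q)\Delta+\Delta(Q'-Q)\big]Q .
\]
Its norm is at most $2\theta\|\Delta\|\le\|\Delta\|/2$. Thus $\|\Delta\|\le\|\Delta\|/2+\theta/8$, as claimed. Adding the movement during the round, we see that the next round can start with $Q'$ and $\theta/2$. The first stage ends after $O(\ln M)$ rounds with $\theta^2<k\ln M/M$, and it removes $O(k\ln M)$ pairs.

The second stage empties the dark beams. A network rotates $Q$ into the span of $e_1,e_2$. The current plane is then the graph $\{(z,Xz):z\in\mathbb C^2\}$ of a matrix with $\|X\|\le1$. The counter runs on $e_3$ and then on $e_4$, each for the time $k$. Each run multiplies one row of $X$ by $e^{-k/2}$, so the distance of the plane from $Q$ does not grow. Both counts have mean at most $M\theta^2<k\ln M$, and afterwards $\|X\|\le e^{-k/2}$. Except with negligible probability, the first two stages together remove $O(k\ln M)<k^2$ pairs, so the counter has not yet been switched off.

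The third stage fixes the number of pairs. The counter runs on $e_1$ for the time $4k^2/M$. Without the switch, the count would be binomial with mean $(4-o(1))k^2$. The value $M'$ is therefore reached except with negligible probability. This run enlarges $\|X\|$ by at most a factor of two. Finally the beams 3 and 4, whose mean photon number is now at most $8Me^{-k}$, are sent to ordinary detectors. We accept if $m=M'$ and these detectors see no photon.

The procedure consists of a fixed number $R=O(\ln M)$ of runs, each of duration $t\le k$. For its optical realization we need one more property. On the records just described, $tM\|Pv\|^2$ is at most $18k$ in the first stage, $k^2\ln M$ in the second and $4k^2$ in the third. By (\ref{binomial}) these bounds persist during each run. Since $n_v$ is binomial, the condition
\begin{equation}
t\,n_v\le B,\qquad B=k^3,
\label{load}
\end{equation}
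is violated at any given instant of a run only with negligible probability.

Now let the input be an arbitrary state $\rho$ on ${\cal V}_M$. We use the post-selection argument of Christandl, K\"onig and Renner \cite{ckr}. The probability of an event is a positive linear function of $\rho$, and $\rho\le1_{{\cal V}_M}$. By (\ref{schur}) it is at most $\dim{\cal V}_M=O(M^4)$ times its largest value on the states $|P,M\rangle$. Hence there is a negligible $\nu$ which bounds, for every input, both the probability of rejection and the probability that (\ref{load}) is violated at any given instant.

Next we build the pair counter from linear optical elements. We need the teleported gate of Knill, Laflamme and Milburn \cite{klm}, in a form which also rejects inputs with more than one photon per mode. Their resource state is $\sum_{j=0}^n|t_j\rangle/\sqrt{n+1}$, with $|t_j\rangle=|1\rangle^j|0\rangle^{n-j}|0\rangle^j|1\rangle^{n-j}$. The input mode and the first $n$ resource modes pass through a Fourier multiport and are counted. For an input with at most one photon, each total count $h=1,\dots,n$ has probability $1/(n+1)$, and the input reappears in mode $h$ of the second half, up to a known phase shift. For an input with any number $r$ of photons, the second half is left in $|0\rangle^{h-r}|1\rangle^{n-h+r}$. We count all its modes except mode $h$, and accept if $2\le h\le n$ and mode $h-1$ is empty. This rejects every $r\ge2$. Each accepted outcome thus applies a multiple of the projector $\Lambda$ onto at most one photon, and the total weight is $(n-1)/(n+1)$. Two such teleportations with the joint resource $\sum_{j,j'}(-1)^{jj'}|t_j\rangle|t_{j'}\rangle/(n+1)$ apply, after known phase shifts, the gate
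\begin{equation}
Z=(-1)^{\hat n\hat n'}\Lambda\Lambda' ,
\label{gate}
\end{equation}
where $\hat n,\hat n'$ are the photon numbers of the two modes.

The joint resource is a state of $2n$ dual-rail qubits, made by a circuit of $O(n^2)$ gates. Two known facts supply it. An $\ell\times\ell$ cluster state can be heralded exactly from $O(\ell^2)$ Bell pairs, with probability tending to one \cite{br,gke}. Adaptive single-qubit measurements and Pauli corrections on a cluster of polynomial size yield the output of any given circuit \cite{rb}. Therefore, for every $\gamma>0$, a number of Bell pairs polynomial in $1/\gamma$ realizes the heralded map $\rho\mapsto gZ\rho Z^\dagger$ with a constant $g\ge1-\gamma$. We omit the factors $g$ for the moment.

The gate (\ref{gate}) provides two operations on beams. The first is a filter. We apply $\Lambda$ to the $H$ and $V$ modes of a beam, and then to its two diagonal modes. The only two-photon state which survives the first test is $|1,1\rangle$. In the diagonal basis it is $(|2,0\rangle-|0,2\rangle)/\sqrt2$, and the second test removes it. The filter is thus the projector onto at most one photon in the beam. The second operation acts on two filtered beams. The gate $Z$ between their $V$ modes, with Hadamard wave plates on the target before and after, is a controlled-NOT of the polarizations if both beams are occupied. Otherwise it is the identity. Three such gates exchange the two polarizations if both photons are present, and do nothing otherwise. The filter and the exchange both commute with $SU(2)$.

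Now take two auxiliary beams with modes $b_{1\sigma},b_{2\sigma}$, and denote their two-photon singlet by $|\chi\rangle$. We split each of them evenly into $d$ sub-beams and filter all of these. We apply the exchange, in a fixed order, between each sub-beam of the first and each sub-beam of the second. Then we undo the splitting and accept if the unused ports are empty. The resulting operator $W$ uses $O(d^2)$ gates. It is a contraction, it conserves the photon number of each beam, and it commutes with $SU(2)$ for all photon numbers. On states with at most one photon it is the identity. With one photon in each beam it is the exchange $1-2|\chi\rangle\langle\chi|$. With two photons in the same beam it is the factor $1-1/d$, because the filters remove the terms in which they share a sub-beam. Hence
\begin{equation}
\big\|W-(1-2|\chi\rangle\langle\chi|)\big\|\le1/d\quad\mbox{on the two-photon space.}
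\label{W}
\end{equation}

A run of duration $t$ on the beam $v$ is divided into $S$ steps of length $\tau=t/S$. Put $\epsilon=(3B/S)^{1/4}$ and $d=\lceil1/\epsilon\rceil$. The number $S$ will be chosen so large that $\epsilon$ is small. If $m=M'$, the step is skipped. Otherwise we choose $u$ uniformly from $u_1,u_2,u_3$ and tap the beams $v$ and $u$ into the empty auxiliary beams. The two beam splitters are described by $U=e^G$, where $G=G_+-G_+^\dagger$ and
\begin{equation}
G_+=\sum_\sigma\big[\phi_1b_{1\sigma}^\dagger a_\sigma(v)+\phi_2b_{2\sigma}^\dagger a_\sigma(u)\big],\qquad
\phi_1^2=\frac{3\tau}{\epsilon^2},\quad\phi_2^2=\frac{\epsilon^2}{2(m+1)} .
\end{equation}
We apply $W$ to the auxiliary beams, and then return the tapped light with $U^\dagger$. Finally the auxiliary beams are filtered, mixed on a symmetric beam splitter and counted. If no photon is found, they have been projected onto $|0\rangle$. If one photon is found in each output, they have been projected onto $|\chi\rangle$, and we record a jump. Every other outcome is rejected. The accepted operators on the four main beams are
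\begin{equation}
A_0=\langle0|U^\dagger WU|0\rangle,\qquad A_1=\langle\chi|U^\dagger WU|0\rangle .
\end{equation}
Both commute with $SU(2)$. They map ${\cal V}_m$ into ${\cal V}_m$ and ${\cal V}_{m-1}$ respectively, without any approximation. An output which passes the final vacuum test with $m=M'$ is therefore exactly $|\Psi_{M'}\rangle$. The estimates which follow affect only the probability of acceptance.

Let $\psi\in{\cal V}_m$ be a unit vector which satisfies (\ref{load}), with the auxiliary beams empty. Then $\phi_1^2n_v\le\epsilon^2$ and $\phi_2^2n_u\le\epsilon^2$. The total photon number of each main beam together with its tap is conserved by $G$ and $W$, so we may work in the subspace where these totals obey the same bounds. There each of the eight terms of $G$ has norm at most $\epsilon\sqrt{r+1}$ on vectors with at most $r$ tapped photons. Taylor's formula for the unitary group $e^{zG}$ has a remainder of norm at most $\|G^3\psi\|/6$, which gives
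\[
U\psi=\psi+G\psi+\tfrac12G^2\psi+O(\epsilon^3).
\]
Here and below the constants are absolute. Let $\Pi$ project onto at least two tapped photons, and put $J=\sqrt2\phi_1\phi_2K(v,u)$. For $u=u_j$ this is $\sqrt{3\tau}L_j$. We have $\Pi U\psi=\frac12G_+^2\psi+O(\epsilon^3)$ and $\langle\chi|G_+^2|0\rangle=J$, and in particular $J\psi=O(\epsilon^2)$. Since $W-1=\Pi(W-1)\Pi$, equation (\ref{W}) gives
\begin{equation}
(W-1)U\psi=-|\chi\rangle J\psi+O(\epsilon^3).
\label{kick}
\end{equation}
The operator $U^\dagger$ changes the vector $|\chi\rangle J\psi$ by $O(\epsilon^3)$, so $A_1\psi=-J\psi+O(\epsilon^3)$. The operator $A_0$ conserves $n_v$. For a second unit vector $\psi'$ of the same kind as $\psi$,
\[
\langle\psi'|A_0-1|\psi\rangle=\big\langle\Pi U\psi'\,\big|\,(W-1)U\psi\big\rangle
=-\tfrac12\langle\psi'|J^\dagger J|\psi\rangle+O(\epsilon^5).
\]
After averaging over $u$, one step therefore acts on states which satisfy (\ref{load}) as
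\begin{equation}
\rho\mapsto\rho+\tau{\cal L}\rho+O(\epsilon^5)
\label{step}
\end{equation}
in trace norm. The idealized counter preserves (\ref{load}), and on such states $\tau{\cal L}$ has norm at most $2B/S=O(\epsilon^4)$. Its step $e^{\tau{\cal L}}$ thus also has the form (\ref{step}).

We can now compare the two procedures. Let ${\cal R}_i$ and ${\cal I}_i$ be the real and the idealized $i$th step, acting on the beams and on the classical record of the values of $m$. The final test is common to both. We write
\[
{\cal R}_{RS}\cdots{\cal R}_1-{\cal I}_{RS}\cdots{\cal I}_1
=\sum_{i=1}^{RS}{\cal R}_{RS}\cdots{\cal R}_{i+1}({\cal R}_i-{\cal I}_i)\,{\cal I}_{i-1}\cdots{\cal I}_1 .
\]
Each difference acts on a state of the idealized procedure. That state violates (\ref{load}) with probability at most $\nu$, so it lies within $2\sqrt\nu$ in trace norm of its projection onto (\ref{load}). None of the steps increases the trace norm. Restoring the factors $g$, we find that the real procedure rejects with probability at most
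\begin{equation}
\nu+O(RB\epsilon)+O(RS\sqrt\nu)+O(RSd^2\gamma).
\end{equation}
Choose $S=O\big(B(RB/\delta)^4\big)$ so that the second term is at most $\delta/4$. Since $\delta\ge1/M$, the number $S$ is polynomial in $M$, and the first and third terms are negligible. Choose $\gamma$ so that the last term is at most $\delta/4$. The number of gates and the cost of each gate are then polynomial in $\delta^{-1}\ln M$. This proves (III).

We now prepare $|\Psi_N\rangle$ recursively. Below a sufficiently large constant $N_*$ we repeat the scheme of \cite{zpm} until it succeeds. The cost of this has bounded mean and variance. For $N\ge N_*$ put
\begin{equation}
N'=\Big\lceil\frac N2+\frac34\ln^4N\Big\rceil\le\frac{2N}3,\qquad\beta=\frac1{4\xi}.
\end{equation}
Two copies of $|\Psi_{N'}\rangle$ form a state of ${\cal V}_M$ with $M=2N'$, and $M-N=(3/2+o(1))k^2$. We apply (III) with $M'=N$ and $\delta=N^{-\beta}$, and start again with two new copies if it rejects. An attempt needs at most $\sqrt N$ auxiliary pairs, and we always charge this full amount. Its input is always the same state. Hence its success probability $q_N\ge1-N^{-\beta}$ is a fixed number, and the number of attempts is geometric and independent of the cost of the inputs. The mean $E_N$ and the variance $V_N$ of the total cost obey
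\begin{equation}
E_N=\frac{2E_{N'}+\sqrt N}{q_N},\qquad V_N=\frac{2V_{N'}}{q_N}+(1-q_N)E_N^2 .
\end{equation}
Since $E_{N'}\ge N'$, the first equation gives $E_N/N\le(1+O(N^{-\beta}))E_{N'}/N'$. The sizes decrease geometrically along the recursion, so the product of these factors is bounded, and $E_N=O(N)$. The coefficient $2(N'/N)^{2-\beta}/q_N$ tends to $2^{\beta-1}<3/4$. For large $N_*$ the second equation therefore gives
\[
\frac{V_N}{N^{2-\beta}}\le\frac34\,\frac{V_{N'}}{N'^{\,2-\beta}}+O(1),
\]
and $V_N=O(N^{2-\beta})$. We abort if the cost would exceed $E_N+N$. By Chebyshev's inequality this happens with probability $O(N^{-\beta})$, which is below $N^{-\beta/2}$ for large $N$. Then $\lceil2\lambda/\beta\rceil$ independent trials reduce the failure probability to $N^{-\lambda}$. The finitely many remaining values of $N$ are covered by repeating the scheme of \cite{zpm} a bounded number of times. This proves (I).

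The state (\ref{target}) can in turn be used to generate Fock states. If the second beam of $|\Psi_{2N}\rangle$ is counted in the $H,V$ basis, the first beam is left in a known state $|2N-j,j\rangle$. One of its modes holds a Fock state with at least $N$ photons. A Bell pair can be heralded from four single photons with constant probability \cite{stanisic}. The task of \cite{motes}, the preparation of a Fock state with at least $N$ photons, is thus solved with $O(N)$ single photons and a success probability which tends to one.

It remains to prove (II). Consider any finite adaptive scheme, and let $n=N+s$ now denote its number of Bell pairs. They occupy $4n$ input modes. We may fix any random choices of the controller, and we may assume that all modes except the four output modes are counted at the end. Then $pF$ is the sum, over the accepted records $\omega$, of the squared amplitudes for the record $\omega$ and the output $|\Psi_N\rangle$. Only records with exactly $2s$ detected photons contribute.

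For a fixed record, all detections can be postponed to the end of one fixed network. We propagate the final state backwards through this network and discard the terms with photons in the vacuum inputs. The detected Fock state gives a polynomial $f_\omega$ of degree $2s$ in the $4n$ input creation operators, and $|\Psi_N\rangle$ gives a polynomial $g_\omega$ of degree $2N$. The amplitude is the scalar product of $f_\omega g_\omega|0\rangle$ with the input $|{\rm in}\rangle$. We write $|f_\omega\rangle$ and $|g_\omega\rangle$ for $f_\omega|0\rangle$ and $g_\omega|0\rangle$. If the same apparatus were fed with any $2s$-photon state $\varphi$ in the input modes, the record $\omega$ would have probability $|\langle f_\omega|\varphi\rangle|^2$. Hence $\sum_\omega|f_\omega\rangle\langle f_\omega|\le1$ on the $2s$-photon space, and its trace gives
\begin{equation}
\sum_\omega\langle f_\omega|f_\omega\rangle\le\binom{4n+2s-1}{2s}.
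\label{trace}
\end{equation}
For an occupation pattern $\alpha$ of $2s$ photons put $|\psi_\alpha\rangle=\prod_i(a_i^{\alpha_i}/\sqrt{\alpha_i!})|{\rm in}\rangle$. We expand $|f_\omega\rangle$ in the Fock basis. The Cauchy--Schwarz inequality and Vandermonde's identity give
\begin{equation}
|\langle f_\omega g_\omega|{\rm in}\rangle|^2\le\langle f_\omega|f_\omega\rangle\sum_\alpha|\langle g_\omega|\psi_\alpha\rangle|^2,\qquad
\sum_\alpha\langle\psi_\alpha|\psi_\alpha\rangle=\binom{2n}{2s}.
\label{cs}
\end{equation}
Each nonzero $|\psi_\alpha\rangle$ is proportional to a normalized product $|\psi\rangle$ of $N-j$ Bell pairs and $2j$ single photons, all in different modes, with $j\le s$. It therefore suffices to show that $|\langle g_\omega|\psi\rangle|^2\le2^jp_N$.

We identify states with polynomials in the creation operators. Then $\langle g_\omega|\psi\rangle=\langle\Psi_N|h\rangle$, where $h(z)=\psi(x)$, $z\in\mathbb C^4$, and $x\in\mathbb C^{4n}$ is the image of $z$ under a contraction obtained from the network. We choose the output modes so that the pair operator in (\ref{target}) is $\frac12\sum_iz_i^2$. Averaging over the real group $O(4)$ is the orthogonal projection onto the invariant polynomials. In degree $2N$ these are the multiples of $(\sum_iz_i^2)^N$, whose Fock norm is $2^N\sqrt{N!(N+1)!}$. It follows that
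\begin{equation}
|\langle\Psi_N|h\rangle|=2^N\sqrt{N!(N+1)!}\;|\bar h| ,
\label{sphere}
\end{equation}
where $\bar h$ is the mean of $h$ on the real unit sphere. Group the single photons in twos, so that $\psi$ has $N$ quadratic factors in disjoint sets $x^{(i)}$ of variables. The factor of a Bell pair has modulus at most $\|x^{(i)}\|^2/(2\sqrt2)$, and that of two single photons at most $\|x^{(i)}\|^2/2$. On the unit sphere $\sum_i\|x^{(i)}\|^2\le1$. The inequality between the arithmetic and geometric means gives $|h|\le(2N)^{-N}2^{-(N-j)/2}$. With (\ref{sphere}) this yields $|\langle\Psi_N|h\rangle|^2\le2^jp_N$. Equations (\ref{trace}) and (\ref{cs}) now give (\ref{converse}).

For $s=0$ the bound is attained by the scheme of \cite{zpm}. In particular, $3/16$ is the optimum for two Bell pairs, even with feed-forward and joint operations on all beams. For $s\le N/5$ we use $\binom{y+z}{z}\le(y+z)^{y+z}/(y^yz^z)$. The logarithm of the factor in front of $p_N$ in (\ref{converse}) is then at most
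\[
N\Big[\frac{\ln2}5+\ln\frac{2.4^{2.4}}{2^2\,0.4^{0.4}}+\ln\frac{5.2^{5.2}}{4.8^{4.8}\,0.4^{0.4}}\Big]<2.631\,N .
\]
Since $\ln(2e^2)>2.693$, equation (\ref{pN}) gives $pF=O(e^{-0.06N})$. This completes the proof of (II).

In conclusion, the state of two maximally entangled spin-$N/2$ beams can be heralded exactly and almost with certainty from $O(N)$ Bell pairs, whereas $1.2N$ pairs allow only an exponentially small success probability. The cost of this state in linear optics is therefore $\Theta(N)$. The result concerns the scaling for ideal components. Our constant $C$ is very large and has not been optimized. Unlike the scheme of \cite{zpm}, the merging also needs storage, feed-forward and interference between the two arms. The smallest possible constant and the effect of photon loss remain open.

\end{document}
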